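\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}
\def\G{\Gamma}
\def\Aut{\mathrm{Aut}}
\def\Cay{\mathrm{Cay}}
\def\mz{{\mathbb Z}}
\def\f{\noindent}
\def\ep{\varepsilon}

\begin{document}
\title{On the valencies of oriented $m$-semiregular representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em oriented $m$-semiregular representation} (O$m$SR) of a finite group $G$ is a regular digraph without digons whose automorphism group is isomorphic to $G$ and is semiregular with $m$ vertex orbits. Du, Feng and Bang determined when an O$m$SR exists. We study which valencies occur. Let $m\geq 2$, let $d$ be the minimum number of generators of $G$, and let $\iota$ be its number of involutions. We prove that $G$ has an O$m$SR of every valency $k$ with
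$$(d+\log_2 d)/m+C\leq k\leq (m|G|-1-\iota)/2,$$
where $C$ is an absolute constant. The upper bound is exact for every group, and the lower bound is best possible up to the value of $C$ for all $d$ and $m$. When $k\geq2$ and $m\geq 3k+4$, an O$m$SR of valency $k$ exists if and only if $d\leq m(k-1)+1$. This determines all valencies once $m$ exceeds a constant multiple of $\sqrt d$.

\medskip
\f {\bf Keywords:} Semiregular group, $m$-Cayley digraph, O$m$SR, valency, generating set.

\medskip
\f {\bf 2010 Mathematics Subject Classification:} 05C25, 20B25.
\end{abstract}

\section{Introduction}

Throughout, groups and digraphs are finite. A digraph is {\em oriented} if it has no loops and no digons, and it is {\em regular of valency $k$} if every vertex has $k$ out-neighbors and $k$ in-neighbors. An {\em $m$-Cayley digraph} of a group $G$ is a digraph on which $G$ acts semiregularly by automorphisms, with $m$ vertex orbits. It is an {\em oriented $m$-semiregular representation} (O$m$SR) of $G$ if it is oriented and regular and has no further automorphisms. An O$1$SR is called an {\em oriented regular representation} (ORR).

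Babai~\cite{Babai} found the groups that are the full automorphism group of one of their Cayley digraphs, and asked which groups have an ORR. Morris and Spiga~\cite{MS} completed the answer. For graphs and digraphs with $m$ orbits, the classification is due to Du, Feng and Spiga~\cite{DFS}, and asymptotic results were obtained by Gan, Spiga and Xia~\cite{GSX}. The starting point of this paper is the theorem of Du, Feng and Bang~\cite{DFB}: for $m\geq 2$, every group has an O$m$SR, except $\mz_1$ when $m\leq 6$ and $\mz_2^t$ $(1\leq t\leq 4)$ when $m=2$. Du~\cite{Du} recently classified the groups that have an O$m$SR with no arcs inside the orbits.

These results do not allow the valency to be prescribed. Verret and Xia~\cite{VX} showed that simple groups of order at least $5$ have an ORR of valency two. Du, Kwon and Yang~\cite{DKY} determined, for all $m\geq2$, the two-generated groups with an O$m$SR of valency two, and they describe the general problem of prescribed valency as largely open. Valency three for two-generated groups is studied in~\cite{XWZ}, and regular tournaments in~\cite{WXZZ}.

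Here we consider all groups and all valencies. Let $d(G)$ be the least size of a non-empty generating set of $G$, and let $\iota(G)$ be the number of involutions in $G$. Put
$$k^-(G,m):=\max\left\{2,\left\lceil\frac{d(G)-1}{m}\right\rceil+1\right\},\qquad
k^+(G,m):=\left\lfloor\frac{m|G|-1-\iota(G)}{2}\right\rfloor .$$
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every integer $m\geq 2$ and every finite group $G$, where $d=d(G)$.
\begin{enumerate}
\item The valency $k$ of any O$m$SR of $G$ satisfies $k^-(G,m)\leq k\leq k^+(G,m)$.
\item $G$ admits an O$m$SR of valency $k$ for every integer $k$ with
$$\frac{d+\log_2 d}{m}+C\leq k\leq k^+(G,m).$$
\item If $k\geq2$ and $m\geq 3k+4$, then $G$ admits an O$m$SR of valency $k$ if and only if $d\leq m(k-1)+1$.
\item If $G=\mz_2^d$, then every O$m$SR of $G$ has valency at least $(d+\log_2 d)/m-1/2$.
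\end{enumerate}
\end{theorem}

\begin{cor}\label{exact}
There is an absolute constant $C'\geq2$ such that, whenever $m\geq C'\sqrt{d(G)}$, the valencies of the O$m$SRs of $G$ are exactly the integers from $k^-(G,m)$ to $k^+(G,m)$.
\end{cor}

The order $\sqrt{d(G)}$ cannot be lowered, and the condition $m\geq 3k+4$ in (3) cannot be replaced by $m\geq k$ (Remark~\ref{sharp}). By (4), the term $\log_2d$ in (2) is necessary, with coefficient exactly $1$. Other groups do not need it (Remark~\ref{oddp}), so the least valency is not a function of $d$ and $m$ alone. As a special case of (3), for $m\geq10$ a group has an O$m$SR of valency two precisely when it can be generated by $m+1$ elements.

The range in (2) is non-empty for all but finitely many pairs $(G,m)$. Thus, apart from these pairs, we recover the existence theorem of~\cite{DFB} for $m\geq 2$, without computer calculations or the classification of ORRs. We make no attempt to optimize $C$, and the value given by the proof is very large. For a general group with $m<C'\sqrt d$, at most $(\log_2d)/m+C$ valencies remain undecided. The case $m=1$ is not treated.

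Section 2 contains notation and the quoted results. Theorem~\ref{main} is proved in Section 3. After the necessary conditions (Lemmas~\ref{bounds} and~\ref{two}), we give four constructions: one for $m$ large compared with $k$ (Lemma~\ref{many}), and one each for $k$ small, intermediate and large compared with $|G|$ (Lemmas~\ref{small}, \ref{middle} and~\ref{large}). Several ingredients have earlier sources. We use voltage covers~\cite{GT} and the alternating-walk relation of Cameron, Praeger and Wormald~\cite{CPW}. Products of the elements of an irredundant generating set are used to remove symmetry in~\cite{Babai,Du}. Enlarging a connection set so that chosen edges are recognized by local counts is an idea that appears, with triangles, in the work of Leemann and de la Salle~\cite{LS}.

\section{$m$-Cayley digraphs, generating sets and notations}

From now on $m\geq2$, $n:=|G|$, $d:=d(G)$, $\iota:=\iota(G)$ and $k^\pm:=k^\pm(G,m)$. Note that $d\leq\max\{1,\log_2 n\}$.

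Given subsets $T_{i,j}\subseteq G$ $(i,j\in\mz_m)$, the digraph $\Cay(G,T_{i,j}:i,j\in\mz_m)$ has vertex set $V:=G\times\mz_m$. For $g\in G$ and $t\in T_{i,j}$ it has an arc from $(g,i)$ to $(tg,j)$, with {\em label} $t$. Sets $T_{i,j}$ that are not specified are empty. The sets $G_i:=G\times\{i\}$ are the {\em layers}. The right translations $(x,i)\mapsto(xg,i)$ form a semiregular group $R(G)$ of automorphisms, and every $m$-Cayley digraph of $G$ arises in this way. The digraph is oriented exactly when $T_{i,j}\cap T_{j,i}^{-1}=\emptyset$ for all $i,j$. Its {\em base} is the multidigraph on $\mz_m$ with an arc from $i$ to $j$ for each $t\in T_{i,j}$.

\begin{notation}\label{not}
\begin{enumerate}
\item For vertices $u,w$ of an oriented digraph, $\ep(u,w)$ is $1$ if $(u,w)$ is an arc, $-1$ if $(w,u)$ is an arc, and $0$ otherwise.
\item For a digraph $\Delta$, the bipartite graph $\Delta^{\pm}$ has two vertices $v^+,v^-$ for each vertex $v$, and an edge $\{u^+,v^-\}$ for each arc $(u,v)$.
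\item A permutation of $G$ {\em respects} $X\subseteq G$ if it is an automorphism of the digraph $\Cay(G,X)$ with arcs $(g,xg)$, where $g\in G$ and $x\in X$.
\end{enumerate}
\end{notation}

The sets respected by a given permutation are closed under Boolean operations, inverses and products. A permutation that respects $\{x\}$ for every $x$ in a generating set commutes with all left translations, and so is a right translation.

A set $X\subseteq G$ is {\em irredundant} if $x\notin\langle X\setminus\{x\}\rangle$ for all $x\in X$. In that case no element of $X$ occurs exactly once in a relation between elements of $X$. If $G\neq1$, every subset of a generating set of size $d$ is irredundant.

\begin{lem}\label{geo}
Let $X$ be irredundant, let $\emptyset\neq W\subseteq X$, and let $w$ be the product of the elements of $W$ in some order. Then the directed distance from $g$ to $wg$ in $\Cay(G,X)$ is $|W|$. Every permutation respecting $X$ and $\{w\}$ also respects $W$.
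\end{lem}

\begin{proof}
By irredundancy, any expression of $w$ as a product of elements of $X$ involves every element of $W$. Hence the shortest directed paths from $g$ to $wg$ have length $|W|$ and use only labels in $W$. Conversely, by right translation, every arc with label in $W$ lies on such a path for some $g$. This describes the arcs of $\Cay(G,W)$ in terms of $\Cay(G,X)$ and $\Cay(G,\{w\})$.
\end{proof}

We shall use two classical results. In a multigraph, a loop contributes $2$ to the degree.

\begin{prop}[Petersen \cite{Pet}]\label{pet}
A regular multigraph of even degree is an edge-disjoint union of $2$-factors.
\end{prop}

\begin{prop}[McDiarmid \cite{McD}]\label{mcd}
Let $F$ be a real function of $N$ independent random variables that changes by at most $c$ when one variable is changed. Then $\Pr(|F-\mathbb EF|\geq\lambda)\leq2\exp(-2\lambda^2/(Nc^2))$ for all $\lambda>0$.
\end{prop}

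\section{Proof of Theorem~\ref{main}}

We begin with the necessary conditions.

\begin{lem}\label{bounds}
Let $\G$ be an O$m$SR of $G$ of valency $k$. Then $k^-\leq k\leq k^+$, and $\G$ is connected if $n\geq3$.
\end{lem}

\begin{proof}
The vertex $(1,0)$ has $2k$ neighbors, and none of them is of the form $(t,0)$ with $t^2=1$. Hence $k\leq k^+$. If $k\leq1$, then $\G$ has no arcs or is a disjoint union of directed cycles, so $\Aut(\G)$ is transitive or not semiregular. Thus $k\geq2$, which finishes the proof when $n\leq2$.

Let $n\geq3$, and suppose that $\G$ is disconnected, with a component $\Lambda$. Any automorphism of $\Lambda$ extends to $\G$ by the identity, and is therefore trivial by semiregularity. So $\Lambda$ has $n$ distinct images under $R(G)$. Interchanging two of them and fixing all other vertices contradicts semiregularity. Hence $\G$ is connected.

Renaming $(x,i)$ as $(b_ix,i)$ replaces $T_{i,j}$ by $b_jT_{i,j}b_i^{-1}$. We may therefore assume that the $m-1$ arcs of a spanning tree of the base have label $1$. By connectivity the other $mk-m+1$ labels generate $G$, and so $k\geq k^-$.
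\end{proof}

\begin{lem}\label{two}
If $\mz_2^d$ has an O$m$SR of valency $k$ and $d\geq2$, then
\begin{equation}\label{surplus}
m(k-1)+1-d\geq\log_2\frac{k}{m-1}.
\end{equation}
Consequently $k\geq(d+\log_2d)/m-1/2$.
\end{lem}

\begin{proof}
Write $G$ additively, let $\G$ be the O$m$SR, and let $E:=\{(i,j,t)\mid t\in T_{i,j}\}$, so that $|E|=mk$. For a linear form $\lambda:G\to\mathbb F_2$ and a map $\psi:\mz_m\to\mathbb F_2$, define $f_{\lambda,\psi}\in\mathbb F_2^E$ by
$$f_{\lambda,\psi}(i,j,t):=\lambda(t)+\psi(i)+\psi(j).$$
If $f_{\lambda,\psi}=0$, then $(x,i)\mapsto\lambda(x)+\psi(i)$ is constant on the connected digraph $\G$, so $\lambda=0$ and $\psi$ is constant. Hence these functions form a subspace $L$ of dimension $d+m-1$ and codimension $e:=m(k-1)+1-d$.

Suppose that $|T_{a,b}|>2^e$ for some $a,b$. Then there are distinct $t,t'\in T_{a,b}$ such that the indicator functions of $(a,b,t)$ and $(a,b,t')$ lie in the same coset of $L$. Write their sum as $f_{\lambda,\psi}$ and put $z:=t+t'$. Then $\lambda(z)=0$, so
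$$(x,i)\mapsto\bigl(x+(\lambda(x)+\psi(i))z,\ i\bigr)$$
is a permutation of $V$. It changes the label $u$ of an arc from $G_i$ to $G_j$ into $u+f_{\lambda,\psi}(i,j,u)z$. That is, it interchanges $t$ and $t'$ in $T_{a,b}$ and keeps all other labels. It is thus an automorphism outside $R(G)$, a contradiction. Since $T_{i,i}=\emptyset$ for all $i$, we obtain $k\leq(m-1)2^e$, which is (\ref{surplus}).

By Lemma~\ref{bounds} we have $k\geq d/m$, so the right side of (\ref{surplus}) is at least $\log_2d-2\log_2m$. The last assertion follows because $(1+2\log_2m)/m\leq3/2$.
\end{proof}

\begin{rem}\label{sharp}
If $k\geq m$ and $d=m(k-1)+1$, then $k=k^-(\mz_2^d,m)$, but (\ref{surplus}) shows that $\mz_2^d$ has no O$m$SR of valency $k$. This happens already for $d=m^2-m+1$.
\end{rem}

Our first construction attains the bound $k^-$.

\begin{lem}\label{many}
If $k\geq2$, $m\geq3k+4$ and $d\leq m(k-1)+1$, then $G$ admits an O$m$SR of valency $k$.
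\end{lem}

\begin{proof}
Put $q:=m-2(k+1)\geq k+2$, $B_0:=\Cay(\mz_q,\{1,\dots,k\})$ and $Z:=\{0,\dots,k\}\subseteq\mz_q$. Form a digraph $B$ from $B_0$ by replacing each $z\in Z$ with three vertices $z^1,z^2,z^3$. The arcs that entered $z$ now enter $z^1$, and the arcs that left $z$ now leave $z^3$. Add the arcs $(y^1,z^2)$ and $(y^2,z^3)$ for all distinct $y,z\in Z$. For $Y\subseteq Z$ write $Y^a:=\{y^a\mid y\in Y\}$.

The digraph $B$ is connected, has $m$ vertices and is regular of valency $k$. A digon could only join two vertices $i<j$ of $\{k+1,\dots,q-1\}$. But then $i-j+q\geq k+2$, so $(j,i)$ is not an arc. Hence $B$ is oriented.

Since $k\geq 2$, the graph $B^\pm$ has exactly three components. One is $K_0\cong B_0^\pm$, with $2q$ vertices. The other two, $K_1$ and $K_2$, are copies of $K_{k+1,k+1}$ minus a perfect matching. Let $B^*$ be the connected graph obtained from $B^\pm$ by adding all edges $\{v^+,v^-\}$. Choose a spanning tree of $B^*$ containing a spanning tree of each $K_c$. There are $m(k-1)+1$ edges outside the tree. Of these, $q(k-2)+1$ lie in $K_0$, and $(k+1)(k-2)+1$ lie in each of $K_1$ and $K_2$.

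Take a list of $m(k-1)+1$ elements generating $G$, with repetitions allowed. Label the tree edges by $1$ and the other edges by the entries of the list. Let $H_c$ be the subgroup generated by the labels in $K_c$, and distribute the entries so that $|H_0|$ is as large as possible. As $K_0$ receives at least as many entries as $K_1$ or $K_2$, we have $|H_1|,|H_2|\leq|H_0|$.

Let $\G^*$ be the graph on $G\times V(B^*)$ in which an edge $\{u^+,v^-\}$ with label $a$ gives the edges $\{(x,u^+),(ax,v^-)\}$ for $x\in G$. It is connected, because the tree has trivial labels and the labels generate $G$. Denote the label of $\{u^+,v^-\}$ by $a_{u,v}$. Identify $V(B)$ with $\mz_m$, put $T_{u,v}:=\{a_{v,v}^{-1}a_{u,v}\}$ for each arc $(u,v)$ of $B$, and let $\G$ be the resulting $m$-Cayley digraph. It is oriented and has valency $k$.

Identify $(x,v)^+$ with $(x,v^+)$ and $(x,v)^-$ with $(a_{v,v}x,v^-)$. Then $\G^\pm$ is the part of $\G^*$ above $B^\pm$, and the remaining edges of $\G^*$ join $(x,v)^+$ to $(x,v)^-$. So $\G$ is connected, and each component of $\G^\pm$ above $K_c$ has $|V(K_c)||H_c|$ vertices. The components above $K_1$ and $K_2$ are therefore strictly smaller than those above $K_0$.

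\smallskip
\f{\bf Claim:} $\Aut(\G)$ fixes every layer setwise.
\smallskip

Call $Y\subseteq V(B)$ {\em invariant} if $\Aut(\G)$ preserves $G\times Y$. The component sizes show that $Z^1\cup Z^2$ and $Z^2\cup Z^3$ are invariant, and hence so are $Z^1,Z^2,Z^3$. If $Y$ is invariant, then so is the set of vertices of $B$ having a given number of in-neighbors in $Y$. In particular, if $Y\subseteq Z$ and $Y^1$ is invariant, then so are $Y^2$ and $Y^3$.

Call $X\subseteq\mz_q$ {\em good} if the set of all vertices of $B$ arising from $X$ is invariant. Then $Z$ is good. By the preceding paragraph, if $X$ is good, so is the set of vertices of $B_0$ with a given number of in-neighbors in $X$.

Suppose that $I=\{v,\dots,v+k\}$ is good. Since $q\geq k+2$, the vertices of $B_0$ with all their in-neighbors in $I$ are $v+k\in I$ and $v+k+1\notin I$. So $\{v+k\}$ and $\{v+k+1\}$ are good. Also, if $\{v\}$ is good then so is $I$. Starting from $I=Z$, and noting that $k$ and $k+1$ generate $\mz_q$, we see that every singleton is good. This proves the claim.

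The neighbors of a vertex of $\G$ lie in distinct layers. By the claim and connectivity, an automorphism fixing one vertex fixes all vertices. Hence $\Aut(\G)=R(G)$.
\end{proof}

We turn to valencies that are small compared with $n$. The next lemma enlarges a set to a prescribed size while keeping its elements recognizable. For $T\subseteq G$ and a $3$-subset $A$ of $G$, put
$$\nu_T(A):=|\{x\in G\mid xA\subseteq T\}|.$$
A $3$-subset $A$ of $T$ is {\em heavy} if $\nu_T(A)\geq1000$. The {\em type} of $t\in T$ is the number of heavy subsets of $T$ containing $t$. Types are unchanged by left translation of $T$. Put $c_0:=10^6$.

\begin{lem}\label{mark}
Let $X\subseteq G$ be irredundant (possibly empty), and let $a_1,\dots,a_r$ be distinct elements of $G\setminus X$, where $1\leq r\leq16$. If $k\geq|X|+c_0$ and $3k^3<n$, then there is a $k$-subset $T\supseteq X\cup\{a_1,\dots,a_r\}$ of $G$ with the following properties. The elements of type $0$ are those of $X$, the elements of type at least $2$ are $a_1,\dots,a_r$, and these $r$ elements have distinct types.
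\end{lem}

\begin{proof}
Suppose that $t^{-1}u=t'^{-1}u'\neq1$ for distinct pairs $(t,u),(t',u')$ in $X\times X$. Irredundancy forces $(t',u')=(u,t)$. Hence $\nu_X(A)\leq2$ for every $3$-set $A$. Adding one element to a set increases each value of $\nu$ by at most $3$.

We enlarge $Y:=X\cup\{a_1,\dots,a_r\}$ step by step. Call $F\subseteq G$ {\em fresh} if it is disjoint from $YY^{-1}Y$ for the current set $Y$. While $|Y|\leq k$, every set of size at most $3$ has a fresh left translate, since $3k^3<n$. For fresh $F$ we have
\begin{equation}\label{fresh}
A\subseteq Y,\quad xA\subseteq Y\cup F\quad\Longrightarrow\quad xA\subseteq Y\ \text{ or }\ xA\subseteq F.
\end{equation}
Indeed, if $a,b\in A$ and $xa\in Y$, then $xb=(xa)a^{-1}b\in YY^{-1}Y$.

Put $e_j:=j+1$ for $j<r$. Choose $e_r\in\{r+1,r+2,r+3\}$ so that $3$ divides $k-|X|-r-2e$, where $e:=\sum_je_j\leq154$. For each $j$, perform the following $e_j$ times: add a fresh element $u$, then add a fresh element $v$, and call $\{a_j,u,v\}$ {\em special}.

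Immediately after $v$ is added, $\nu(\{a_j,u,v\})=1$. Otherwise, with $Y$ the set just before $v$ is added, there are $x\neq1$ and $y\in\{a_j,u\}$ with $xv,xy\in Y$. Then $v=y(xy)^{-1}(xv)$ is not fresh. By (\ref{fresh}), adding further fresh elements does not change this value. At the end of this stage, every special triple therefore has $\nu=1$, and every triple has $\nu\leq2+3(16+308)<1000$.

Now add fresh left translates of special triples, one at a time and at least $999$ for each special triple, until the set has size $k$. This is possible by the choice of $c_0$ and $e_r$. Consider a step that adds a translate of $A$, and a triple $A'$ that is not a left translate of $A$. If $\nu(A')$ was positive, it is unchanged by (\ref{fresh}). If it was zero, it becomes at most $9$. Also by (\ref{fresh}), the only new translate of $A$ in the set is the one added.

Thus the heavy subsets of the final set $T$ are the special triples and the added translates. The elements of $X$ have type $0$, the element $a_j$ has type $e_j$, and all others have type $1$.
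\end{proof}

\begin{lem}\label{transfer}
Let $X_0,\dots,X_{m-1}$ be irredundant subsets of $G$ of size at most $k-c_0$, where $3k^3<n$. Let $E\subseteq G\setminus(X_0\cup\{1\})$ with $1\leq|E|\leq15$. Suppose that every permutation of $G$ respecting all $X_i$ and all $\{a\}$ with $a\in E$ is a right translation. Then $G$ admits an O$m$SR of valency $k$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{mark} to $X_0$ with the marked elements $E\cup\{1\}$, and to each other $X_i$ with the single marked element $1$. This gives $k$-sets $T_0,\dots,T_{m-1}$. Since $k^2<n$, there is $y\in G$ with $yT_{m-1}\cap T_0^{-1}=\emptyset$. Put
$$T_{i,i+1}:=T_i\quad(0\leq i\leq m-2),\qquad T_{m-1,0}:=yT_{m-1}.$$
The resulting digraph $\G$ has valency $k$ and is oriented, also when $m=2$.

The $3$-sets of in-neighbors of $(x,i+1)$ are the sets $A^{-1}x\times\{i\}$ with $A$ a $3$-subset of $T_{i,i+1}$. Such a set has exactly $\nu_{T_{i,i+1}}(A)$ common out-neighbors. So the type of the label of an arc $(u,w)$ is the number of $3$-sets of in-neighbors of $w$ that contain $u$ and have at least $1000$ common out-neighbors. Every $\sigma\in\Aut(\G)$ therefore preserves types.

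The layer $G_0$ consists of the vertices with at least two outgoing arcs of type at least $2$. Hence $\sigma$ fixes $G_0$ setwise, and then $G_1,G_2,\dots$ in turn. For $i\leq m-2$ it preserves the arcs with label $1$ from $G_i$ to $G_{i+1}$, so it induces the same permutation $\bar\sigma$ of $G$ on all layers. By preservation of types, $\bar\sigma$ respects each $\{a\}$ with $a\in E$, the sets $X_0,\dots,X_{m-2}$, and the sets $\{y\}$ and $yX_{m-1}$. It therefore respects $X_{m-1}$ as well. Thus $\bar\sigma$ is a right translation and $\sigma\in R(G)$.
\end{proof}

\begin{lem}\label{small}
There is an absolute constant $c_1$ such that $G$ admits an O$m$SR of valency $k$ whenever $m\leq4k$ and $(d+\log_2d)/m+c_1\leq k\leq n^{1/4}$.
\end{lem}

\begin{proof}
We take $c_1\geq c_0+1$, so that $3k^3<n$. Let $S$ be a generating set of size $d$. If $d\leq15$, apply Lemma~\ref{transfer} with $E=S$ and all $X_i$ empty.

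Let $d\geq16$, and put $s:=\lceil\log_2d\rceil+1$ and $\ell:=k-c_0$. Then $2s\leq d\leq2^{s-1}$ and $m\ell\geq d+s$. As $d\leq mk\leq4k^2$, we also have $\ell\geq2s$ if $c_1$ is large enough. So $S$ is a disjoint union of sets $S_0,\dots,S_{m-1}$ with
$$|S_0|=\min\{\ell-s,d-s\}\geq s,\qquad|S_i|\leq\ell\quad(i\neq0).$$

We assign vectors in $\{0,1\}^s$ to the elements of $S$, injectively on $S_0$ and injectively on $S\setminus S_0$. Give the $s$ unit vectors to elements $z_1,\dots,z_s$ of $S\setminus S_0$. Give $s$ elements of $S_0$ the vectors consisting of $j$ ones followed by $s-j$ zeros, for $1\leq j\leq s$. In each of the two sets, give the remaining elements complementary pairs of vectors, and use the zero vector if one element is left over. There are enough pairs: for each set at least $2^{s-1}-s-1\geq d-s-1$ are available, and at most $d/2-s$ are needed.

Let $W_j$ be the set of elements of $S$ whose $j$-th coordinate is $1$. Then $|W_j|+j$ does not depend on $j$, so the sizes $|W_j|$ are distinct. Let $p_j$ be the product of the elements of $W_j$ in some order, and put $P:=\{p_1,\dots,p_s\}$. Since $W_j\cap\{z_1,\dots,z_s\}=\{z_j\}$, the set $(S\setminus\{z_1,\dots,z_s\})\cup P$ generates $G$. It therefore has exactly $d$ elements and is irredundant. In particular $|P|=s$ and $P\cap S_0=\emptyset$. Put
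$$X_0:=S_0\cup P,\qquad X_i:=S_i\quad(i\neq0),\qquad h:=p_1p_2\cdots p_s,\qquad E:=\{h\}.$$
Each $X_i$ is irredundant of size at most $\ell$, and $h\notin X_0\cup\{1\}$ by Lemma~\ref{geo}.

Let $\sigma$ respect $\{h\}$ and all $X_i$. By Lemma~\ref{geo} applied to $X_0$, it respects $P$, and hence $S_0$ and $S$. The distances from $g$ to $p_jg$ in $\Cay(G,S)$ are the distinct numbers $|W_j|$, so $\sigma$ respects every $\{p_j\}$. By Lemma~\ref{geo} applied to $S$, it respects every $W_j$. Each singleton in $S$ is a Boolean combination of $S,S_0,W_1,\dots,W_s$. So $\sigma$ is a right translation, and Lemma~\ref{transfer} applies.
\end{proof}

\begin{rem}\label{oddp}
Given $d\geq2$ and $m$, the group $\mz_p^d$ has an O$m$SR of valency $\lceil d/m\rceil+c_0$ for every sufficiently large prime $p$.
\end{rem}

To see this, divide the standard basis $S=\{b_1,\dots,b_d\}$ evenly among the $X_i$, and take $E=\{h\}$ with $h=\sum_j jb_j$. An automorphism of $\Cay(G,S)$ induces a permutation of the labels of the arcs leaving each vertex $x$. For $i\neq j$, the only common out-neighbor of $x+b_i$ and $x+b_j$ is $x+b_i+b_j$. So the permutations at $x$ and $x+b_i$ agree on every $b_j\neq b_i$, and are therefore equal. An automorphism fixing $0$ thus permutes the coordinates, and it is trivial if it also fixes $h$. Now Lemma~\ref{transfer} applies.

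For intermediate valencies we use a random orientation in which certain triples of vertices are correlated.

\begin{lem}\label{middle}
There is an absolute constant $c_2$ such that $G$ admits an O$m$SR of valency $k$ whenever $c_2\leq k\leq k^+$, $m\leq4k$ and $n^{1/4}\leq k\leq n^{11/10}$.
\end{lem}

\begin{proof}
All estimates below hold for $k$ larger than an absolute constant. We have $n\geq k^{10/11}$, $d\leq4\log_2k$ and $|V|\leq4k^5$. Put $\lambda:=k^{0.6}$ and $\mu:=\lceil k^{0.7}\rceil$, and let $S=\{g_1,\dots,g_d\}$ generate $G$.

\smallskip
\f{\bf Step 1:} The triples.
\smallskip

For $1\leq j\leq2d$ and $t=\lceil j/2\rceil$, put $A_j:=\{1,g_t,b_j\}$ and $D_j:=A_jA_j^{-1}$. Here the $b_j$ are chosen in turn so that $b_j$ and $b_jg_t^{-1}$ lie outside
$$\{1\}\cup S\cup S^{-1}\cup D_1\cup\dots\cup D_{j-1}.$$
Only $O(d)$ values are excluded at each choice. We then have
\begin{equation}\label{cap}
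D_{2t-1}\cap D_{2t}=\{1,g_t,g_t^{-1}\}.
\end{equation}
The sets $D_j$ are distinct and no $A_j$ is a subgroup. Hence the sets $A_jx$, for $1\leq j\leq2d$ and $x\in G$, are pairwise distinct.

Choose $2j\mu$ left translates of $A_j^{-1}$ for each $j$, all pairwise disjoint. Their union has even size $p:=6\mu d(2d+1)\leq k^{0.8}$. Since $3p<n$, they can be chosen greedily.

\smallskip
\f{\bf Step 2:} The underlying graph.
\smallskip

A {\em slot} is a set of edges $\{\{(g,i),(xg,j)\}\mid g\in G\}$ on $V$, where $x^2\neq1$ if $i=j$. Every slot has two $R(G)$-invariant orientations. Regard the slots as the edges of a multigraph $M$ on $\mz_m$. It has $n$ edges between any two vertices and $(n-1-\iota)/2$ loops at each vertex, so it is regular of degree $mn-1-\iota$.

Each translate chosen in Step 1 gives three slots with $(i,j)=(0,1)$, which we call a {\em planted triple}. Let $P$ be the set of these $p$ slots. Let $U_0$ consist of
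\begin{itemize}
\item the slots in $P$;
\item if $m\geq3$, any $p$ slots between $i$ and $i+1$, for each $i\neq0$;
\item at every vertex of $M$, the loop given by each $g_t$ that is not an involution.
\end{itemize}
Then $U_0$ is regular of even degree at most $2p+2d\leq2k$.

If $M$ has odd degree, then $m$ is even, and we delete from $M$ one slot outside $U_0$ between $2i$ and $2i+1$ for $0\leq i<m/2$. Now $M$ has degree $2k^+$. By Proposition~\ref{pet} applied to $M-U_0$, we can add $2$-factors to $U_0$ to obtain a $2k$-regular submultigraph $U$. All degrees of $U-P$ are even. So $U-P$ is an edge-disjoint union of cycles, where loops and pairs of parallel edges count as cycles.

Call these cycles and the planted triples {\em blocks}. At a vertex of $V$, a cycle has $0$ or $2$ edges and a planted triple has $0$ or $3$ edges. At most $2k$ blocks have an edge at a given vertex.

\smallskip
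\f{\bf Step 3:} The orientation.
\smallskip

Orient the blocks independently at random. A cycle receives one of its two cyclic orientations, with equal probability. A planted triple receives, with equal probability, one of the four orientations in which an even number of its slots point from $1$ to $0$. Each slot is then oriented uniformly, and any two slots of a planted triple are independent.

For a $3$-set $B\subseteq V$, and for $v\in G_{i+1}$ and $v'\in V\setminus\{v\}$, define
$$\theta(B):=\sum_{w\in V}\prod_{u\in B}\ep(u,w),\qquad\eta(v,v'):=|\{u\in G_i\mid\ep(u,v)\neq\ep(u,v')\}|.$$
Let $\delta$ be the number of slots of $P$ pointing to $1$ minus the number pointing to $0$. Clearly $\mathbb E\delta=0$.

Consider a non-zero term of $\theta(B)$. Unless its three edges lie in one block, some block supplies exactly one factor, and the term has mean zero. If they do lie in one block, that block is a planted triple. The term then equals $1$ if $w\in G_1$, and $-1$ if $w\in G_0$. The planted triple coming from $yA_j^{-1}$ joins $(g,1)$ to $A_jy^{-1}g\times\{0\}$, and as $g$ varies this gives each right translate of $A_j$ once. Therefore
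\begin{equation}\label{mean}
\mathbb E\theta(A_jx\times\{0\})=2j\mu,\qquad\mathbb E\theta(B)\leq0\ \text{ for all other }B.
\end{equation}

A vertex $v\in G_{i+1}$ has at least $p$ neighbors $u\in G_i$. For each of them, $\ep(u,v')$ is zero, or is independent of $\ep(u,v)$, or equals $-\ep(u,v)$; the last case occurs when both edges belong to one cycle. Hence $\mathbb E\eta(v,v')\geq p/2\geq\mu$.

Each of the variables $\theta(B)$, $\eta(v,v')$ and $\delta$ depends on at most $6k$ blocks, and changes by at most $18$ when one block is reoriented. By Proposition~\ref{mcd}, it differs from its mean by $\lambda$ or more with probability at most $2\exp(-k^{0.2}/972)$. There are $O(k^{15})$ variables, so in some outcome all of them are within $\lambda$ of their means.

Fix such an outcome. As $\delta$ is even, we can make it zero by reversing at most $\lambda$ slots of $P$. Each reversal changes $\theta(B)$ by at most $6$ and $\eta(v,v')$ by at most $2$. Now every vertex of $U$ has in- and out-degree $k$. We obtain an oriented $m$-Cayley digraph $\G$ of valency $k$ in which every $\theta(B)$ and $\eta(v,v')$ is within $7\lambda<\mu$ of the mean computed above. In particular, $\eta(v,v')>0$ for all $v\neq v'$.

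\smallskip
\f{\bf Step 4:} The automorphisms.
\smallskip

By (\ref{mean}), the $3$-sets $B$ with $|\theta(B)-2j\mu|<\mu$ are exactly the sets $A_jx\times\{0\}$. Any $\sigma\in\Aut(\G)$ preserves this family for each $j$. So $\sigma$ fixes $G_0$ setwise, and the induced permutation $\bar\sigma$ of $G$ respects each $D_j\setminus\{1\}$. By (\ref{cap}) it respects $\{g_t,g_t^{-1}\}$.

It also respects $T_{0,0}$, which contains exactly one of $g_t$ and $g_t^{-1}$ unless $g_t$ is an involution. Hence $\bar\sigma$ respects every $\{g_t\}$ and is a right translation. Multiplying by an element of $R(G)$, we may assume that $\sigma$ fixes $G_0$ pointwise.

If $\sigma$ fixes $G_i$ pointwise and moves some $v\in G_{i+1}$, then $\eta(v,v^\sigma)=0$, which is impossible. By induction $\sigma=1$, and so $\Aut(\G)=R(G)$.
\end{proof}

In the last construction, most adjacent pairs of layers are joined completely.

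\begin{lem}\label{large}
If $d\leq m$ and $2400n\leq k\leq k^+$, then $G$ admits an O$m$SR of valency $k$.
\end{lem}

\begin{proof}
Put $N:=\lfloor(m-1)/2\rfloor$. Then $k^+=Nn+\kappa_1+\kappa_2$, where $\kappa_1:=(n-1-\iota)/2$, and $\kappa_2:=\lfloor n/2\rfloor$ for even $m$ while $\kappa_2:=0$ for odd $m$. Note that $\kappa_1+\kappa_2<n$. Write $k=Qn+r$ with $0\leq r<n$. Then $2400\leq Q\leq N$, and $r\leq\kappa_1+\kappa_2$ if $Q=N$.

Let $J:=\{200j,200j+1\mid1\leq j\leq11\}$. Define an odd function $f:\mz_m\to\{0,\pm1\}$ supported on $\pm\{3,\dots,Q\}$ by setting $f(a)=-1$ for $a\in J$ and $f(a)=1$ for the other $a\in\{3,\dots,Q\}$. Let $g_0,\dots,g_{m-1}$ generate $G$. For all $i\in\mz_m$ put
$$T_{i,i+1}:=\{1\},\quad T_{i+1,i}:=G\setminus\{1\},\quad T_{i,i+2}:=\{g_i\},\quad T_{i+2,i}:=G\setminus\{g_i^{-1}\},$$
and put $T_{i,i+a}:=G$ whenever $f(a)=1$. This gives an oriented digraph of valency $Qn$.

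We raise the valency by $r$ as follows. If $Q<N$, let every $T_{i,i+Q+1}$ be an $r$-set. If $Q=N$, write $r=r_1+r_2$ with $0\leq r_1\leq\kappa_1$ and $0\leq r_2\leq\kappa_2$. Choose $r_1$-sets $T_{i,i}$ and, for even $m$, $r_2$-sets $T_{i,i+m/2}$, so that the digraph remains oriented. The bounds on $r_1$ and $r_2$ allow this.

Finally, we have $T_{0,3}=T_{3,200}=T_{200,0}=G$. Reverse all arcs given by these three sets. The result $\G$ is an oriented $m$-Cayley digraph of valency $k$.

For $u\in G_i$ and all but at most nine values of $j$, we have $\ep(u,w)=f(j-i)$ for every $w\in G_j$. Put
$$\rho(u,v):=|\{w\in V\mid\ep(u,w)\neq\ep(v,w)\}|,\qquad h(t):=|\{a\in\mz_m\mid f(a)\neq f(a+t)\}|.$$
Then $h(t)=h(-t)$, and
\begin{equation}\label{rho}
|\rho(u,v)-nh(t)|\leq18n\qquad(u\in G_i,\ v\in G_{i+t}).
\end{equation}

Clearly $h(0)=0$. The set $\pm J$ consists of $22$ runs of length two, so $44\leq h(1)\leq48$. If $2\leq t\leq175$, then for each $z\in\pm J$ both $a=z$ and $a=z-t$ are counted by $h(t)$. These values are distinct, so $h(t)\geq88$. If $176\leq t\leq m/2$, then at least $176$ elements $a\in\{3,\dots,Q\}$ have $a+t\notin\{3,\dots,Q\}$. Each of them is counted unless $a\in J$ or $a+t\in-J$, so again $h(t)\geq88$.

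By (\ref{rho}), we have $\rho(u,v)\leq18n$ for vertices in the same layer, $26n\leq\rho(u,v)\leq66n$ for vertices in consecutive layers, and $\rho(u,v)\geq70n$ otherwise. Hence any $\sigma\in\Aut(\G)$ permutes the layers by a map $i\mapsto\pm i+c$. The arcs between $G_i$ and $G_{i+3}$ all point to $G_{i+3}$ when $i\neq0$, and all point to $G_i$ when $i=0$. This excludes reflections and non-trivial rotations, so $\sigma$ fixes every layer setwise.

Since $T_{i,i+1}=\{1\}$, the automorphism $\sigma$ induces the same permutation of $G$ on all layers. Since $T_{i,i+2}=\{g_i\}$, this permutation respects every $\{g_i\}$. Thus $\sigma\in R(G)$.
\end{proof}

It remains to check that the four constructions cover the stated range.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Part (1) is Lemma~\ref{bounds}, and part (3) follows from Lemmas~\ref{bounds} and~\ref{many}. Part (4) is Lemma~\ref{two} for $d\geq2$ and is trivial for $d=1$.

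For (2), choose $C\geq\max\{3,c_1,c_2\}$ such that $x^{1/11}\geq\max\{2400,\log_2x\}$ for all $x\geq C$. Let $k$ be in the stated range. Then $d\leq m(k-1)+1$, so Lemma~\ref{many} applies if $m\geq3k+4$. We may therefore assume that $m\leq4k$.

If $k\leq n^{1/4}$, use Lemma~\ref{small}. If $n^{1/4}\leq k\leq n^{11/10}$, use Lemma~\ref{middle}. If $k>n^{11/10}$, then $k/n>k^{1/11}\geq2400$. Moreover, $k\leq k^+$ gives $m>k/n>\log_2k\geq d$. So Lemma~\ref{large} applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{exact}]
By Theorem~\ref{main}(1), no other valencies occur. Let $k^-\leq k\leq k^+$. If $m\geq3k+4$, use Theorem~\ref{main}(3). Otherwise $k>(m-4)/3$. The hypothesis gives $m\geq C'$ and $(d+\log_2d)/m\leq2d/m\leq2m/C'^2$. For sufficiently large $C'$ we get $k\geq(d+\log_2d)/m+C$, and Theorem~\ref{main}(2) applies.
\end{proof}

\end{document}
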